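# Four generators suffice for a homotopy unit: an optimal form of the curved Koszul resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curved Koszul resolution of Hirsh and Millès uses infinitely many generators to encode the unit of an associative product. We show that four suffice. This holds for the unital associative operad and for every unital operad or properad whose operations are polydifferential operators, including the commutative, Poisson, Gerstenhaber and Batalin–Vilkovisky operads. Any resolution of the non-unital part extends to a resolution of the unital object by four explicit generators, with no Koszul or quadratic hypothesis. For the operads just named, four is the minimum. For the properad of unital and counital Frobenius algebras, six generators suffice.

## 1. Introduction

We work over a field $\Bbbk$ of characteristic zero. Resolutions are always semifree, hence cofibrant.

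### Previous results

The main theorem of Hirsh and Millès [HM, Theorem 4.3.1] concerns a properad $U$ with a Koszul presentation by quadratic, linear and constant relations. It says that the cobar construction $\Omega U^{¡}$ of the curved Koszul dual is a resolution of $U$. Its purpose is to give smaller resolutions than the bar–cobar resolution for structures with units. The examples discussed in [HM] are $u\mathrm{As}$, $u\mathrm{Com}$, $u\mathrm{BV}$ and the properad $uc\mathrm{Frob}$ of unital and counital Frobenius algebras. Campos, Merkulov and Willwacher [CMW] later proved that $uc\mathrm{Frob}$ and its non-unital part $\mathrm{Frob}$ are Koszul.

To my knowledge, these remain the smallest known cofibrant resolutions of these unital objects. Each has infinitely many generators involving the unit. For $u\mathrm{As}$ there are infinitely many in every arity, and the models of Lyubashenko [Ly] and Muro–Tonks [MT] have the same size. Roig's smaller models [Ro] have strict units and are not cofibrant as operads. Later developments of the curved theory concern model structures [LG], curved operads [BD] and resolutions of individual algebras [Id].

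On the qualitative side, Muro [Mu1] proved that $\mathrm{As}\to u\mathrm{As}$ is a homotopy epimorphism. He also proved a finite presentation statement for the induced map of moduli stacks of structures on a perfect module [Mu2]. Lurie [Lu, §§5.4.3–5.4.4] proved that homotopy units of $E_k$-algebras extend essentially uniquely to coherent units.

### New results

Let $P$ be a properad with an associative product $\mu$, and let $P_\infty\to P$ be a resolution. Lift $\mu$ to $P_\infty$ and write the lift as juxtaposition. Choose $\alpha$ of degree 1 with
$$\partial\alpha(x_1,x_2,x_3)=(x_1x_2)x_3-x_1(x_2x_3).$$
Define $P_\infty^+$ by freely adjoining four generators, each with one output:

| generator | inputs | degree | differential |
|---|---|---|---|
| $u$ | 0 | 0 | $0$ |
| $e$ | 0 | 1 | $uu-u$ |
| $h$ | 1 | 1 | $\tau-\mathrm{id}$ |
| $c$ | 1 | 2 | $\tau\circ h-\sigma$ |

Here $\ell(x)=ux$, $r(x)=xu$, $\tau=r\circ\ell$, and
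$$
\begin{gathered}
\lambda(x)=ex-\alpha(u,u,x),\qquad \rho(x)=xe+\alpha(x,u,u),\\
\sigma=r\circ\lambda+\rho\circ\ell\circ\ell-r\circ\alpha(u,-,u)\circ\ell .
\end{gathered}\tag{1}
$$
Section 3 gives a variant with six generators which adjoins both a unit and a counit.

Write $U(m,n)$ for the operations of $U$ with $m$ outputs and $n$ inputs. Let $U\langle z\rangle$ be the result of freely adjoining an element $z$ of type $(1,0)$. For a unary operation $t$ and a leg $a$ (an input or output) of an operation $p$, let $t_ap$ be the composite of $p$ with $t$ at that leg.

**Definition.** A properad $U$ with a unital commutative associative product $\mu$ is *polydifferential* if:

1. $U(0,n)=0$ for all $n$;
2. for every $p\in U$ and all legs $a,b$ of $p$, we have $(t_a-t_b)^sp=0$ in $U\langle z\rangle$ for large $s$, where $t=\mu(z,-)$.

For operads, this says that each operation is a differential operator in each argument, in Grothendieck's sense. It suffices to check condition 2 on generators. Indeed, on a composite, $t_a-t_b$ is the sum of the commuting differences at the vertices of a path from $a$ to $b$.

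Examples are $u\mathrm{Com}$, the unital Poisson operads with bracket of any degree, and $u\mathrm{BV}$. So are the operads of commutative algebras with any family of differential operators of prescribed orders, and all quotients of these examples.

**Theorem A.** *Let $U$ be*

- *(a) the operad $u\mathrm{As}$, or*
- *(b) any polydifferential properad, or*
- *(c) the properad $uc\mathrm{Frob}$.*

*Let $P\subset U$ consist of the operations with at least one input and at least one output. For every resolution $P_\infty\to P$, the natural map $P_\infty^+\to U$ is a resolution. It has four more generators than $P_\infty$ in cases (a) and (b), and six more in case (c).*

In particular, if $P$ is Koszul, then $(\Omega P^{¡})^+$ resolves $U$. For $u\mathrm{As}$, the generators $\mu_n^S$ of [HM] are indexed by subsets $S\subset\{1,\dots,n\}$ and have degree $n+|S|-2$. So there are $\sum_n\binom{n}{d+2-n}=F_{d+3}$ of them in degree $d$, a Fibonacci number. The numbers of generators compare as follows.

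| degree | 0 | 1 | 2 | 3 | 4 | $d\ge3$ |
|---|---|---|---|---|---|---|
| $\Omega\,u\mathrm{As}^{¡}$ | 2 | 3 | 5 | 8 | 13 | $F_{d+3}$ |
| $A_\infty^+$ | 2 | 3 | 2 | 1 | 1 | 1 |

**Theorem B (optimality).**

1. *Let $U$ be an operad as in (a) or (b), with $U(1,0)=\Bbbk u$. Every operadic resolution of $U$ obtained by adjoining generators to a resolution of $P$ needs at least four new generators.*
2. *Every resolution of $u\mathrm{As}$ has a generator in each degree $d\geq1$. Hence $A_\infty^+$ has the least possible number of generators in each degree $d\ge 3$.*

The saving carries over to the general setting of [HM, Theorem 4.3.1].

**Theorem C.** *Let $W=\mathcal F(V)/(R)$ be any Koszul properad in the sense of [HM]. Suppose that $V_0\subset V$ and $R_0\subset R$ form a Koszul presentation of a properad $U$ as in Theorem A. Then $W$ has a resolution whose generators are those of $P_\infty^+$ together with $s^{-1}(W^{¡}/U^{¡})$.*

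Taking $U=u\mathrm{As}$ or $u\mathrm{Com}$, this applies to every Koszul presentation with an associative product and its unit among the generators. It replaces an infinite family of generators of $\Omega W^{¡}$ by four.

**Corollary D.** *In Theorem A, the map $P\to U$ is a homotopy epimorphism. For any dg properad $E$, the derived mapping space $\mathrm{Map}(U,E)$ is equivalent to the union of those components of $\mathrm{Map}(P,E)$ on which the product has a unit in $H(E)$, and in case (c) the coproduct also has a counit.*

For an arbitrary properad with an associative product, Proposition 3.1 gives a necessary and sufficient condition for the four generators to yield a resolution. I claim no improvement for constant relations unrelated to units, such as the relation of the Weyl algebra.

The description of a unit as an idempotent that acts invertibly goes back to Saavedra, and was developed by Joyal–Kock [JK] and Kraus [Kr]. It motivated the choice of generators. The main technical step here is the excision argument of Section 4.

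## 2. Preliminaries

### Conventions

Properads have components of all types $(m,n)$ with $m,n\ge0$, and satisfy $\mathrm{id}\ne0$. Operads are properads concentrated in $m=1$. Graphs are connected and directed, have no directed cycles, and may have legs. An *edge* is an internal edge or a leg.

Properads may have an internal grading. Products, coproducts, units and counits have internal degree zero. Our dg properads are non-negatively graded chain complexes of internally graded spaces, and *degree* means the chain degree. Taking total degree gives dg properads in the usual sense. The target $E$ in Corollary D may be any dg properad in that usual sense.

A *semifree extension* $S\langle X\rangle$ of $S$ is obtained by freely adjoining an $\mathbb S$-bimodule $X$ and extending the differential. Such extensions are cofibrations in the standard model structure [MV, Appendix A]. A dg properad is *semifree* if it is a semifree extension of the initial properad. A *resolution* is a quasi-isomorphism from a semifree dg properad.

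### Cohomology

Fix a properad $U$ with zero differential. A *$U$-module* is an $\mathbb S$-bimodule $M$ with a properad structure on $U\oplus M$ in which $U$ is a subproperad and $M$ is a square-zero ideal.

For a dg properad $S$ over $U$, let $H^d(S;M)$ be its Quillen cohomology [Q, II.5]. This is the group of maps $S\to U\oplus M[d]$ in the homotopy category over $U$, so it is invariant under quasi-isomorphisms. If $S$ is semifree on $X$, it is computed by the complex of derivations
$$\operatorname{Der}^d(S,M)=\operatorname{Hom}_{\mathbb S}(X_d,M),\qquad \delta\varphi=\varphi\circ\partial .$$

Call a map over $U$ an *$M$-equivalence* if it induces an isomorphism on $H^*(-;M)$. For semifree $S$, an extension $S\subset S\langle X\rangle$ is an $M$-equivalence exactly when its *relative complex* is acyclic. The relative complex is $\operatorname{Hom}_{\mathbb S}(X,M)$, the derivations vanishing on $S$.

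The next lemma is a standard Hurewicz-type argument.

**Lemma 2.1.** *Let $S$ be semifree. If $S\to U$ is an isomorphism on $H_0$ and an $M$-equivalence for every $U$-module $M$, then it is a resolution.*

*Proof.* Otherwise, let $n\ge1$ be least with $M=H_n(S)\neq0$. This is a module over $H_0(S)=U$. Kill homology by adjoining generators of degrees at least $n+1$, obtaining a resolution $S'=S\langle X\rangle$ of $U$. Its relative complex is acyclic by hypothesis, and it vanishes in degrees at most $n$.

Since $S'_j=S_j$ for $j\le n$, we may define $\varphi(y)=[\partial y]\in M$ for $y\in S'_{n+1}$. Put $\varphi=0$ in other degrees. Then $\varphi$ vanishes on $S$, and $\varphi\partial=0$.

Moreover $\varphi$ is a derivation. For a composite of elements of degrees $n+1$ and $0$, this is the Leibniz rule. Any other composite of total degree $n+1$ has both factors in $S$.

So $\varphi$ is a relative cocycle of degree $n+1$, and must be zero. But it is surjective, because every $n$-cycle of $S$ bounds in $S'$. This is a contradiction. ∎

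### The bar complex

Let $Q$ be a properad over $U$ with zero differential. Choose a splitting $Q=\Bbbk\,\mathrm{id}\oplus\overline Q$. By [HM, Theorem 3.4.4], the bar–cobar construction of a connected weight-filtered semi-augmented properad is a resolution. Applied to the filtration $F_0Q=\Bbbk\,\mathrm{id}$, $F_1Q=Q$, this gives a resolution $\Omega BQ\to Q$.

Its generators of degree $d$ are the graphs with $d+1$ vertices labelled by suspended elements of $\overline Q$. The differential on its derivations is
$$
(\delta\varphi)(\Gamma)=\sum_{\{v,w\}}\pm\,\varphi(\Gamma/\{v,w\})+\sum_v\pm\, q_v\cdot\varphi(\Gamma\smallsetminus v),\tag{2}
$$
with the usual bar signs.

The first sum runs over pairs of adjacent vertices whose merging creates no directed cycle. Their labels are composed and projected to $\overline Q$. The second sum runs over vertices $v$ for which $\Gamma\smallsetminus v$ is nonempty and connected, and all edges between it and $v$ point the same way. There the label $q_v$ acts on $M$. The curvature contributes nothing, since derivations kill $\mathrm{id}$.

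## 3. The construction and an exact criterion

We first check that $\partial^2=0$ on $P_\infty^+$. Write composition of unary operations as a product. The definitions give
$$\partial\lambda=\ell^2-\ell,\qquad\partial\rho=r^2-r,\qquad\partial\alpha(u,-,u)=r\ell-\ell r.$$
Therefore, by (1),
$$\partial\sigma=r(\ell^2-\ell)+(r^2-r)\ell^2-r(r\ell-\ell r)\ell=\tau^2-\tau .$$
It follows that $\partial^2c=\tau(\tau-\mathrm{id})-(\tau^2-\tau)=0$. On the other generators $\partial^2=0$ for degree reasons. Let
$$P^+=P\langle u\rangle\big/\big(\mu(u,-)-\mathrm{id},\ \mu(-,u)-\mathrm{id}\big)$$
be the properad obtained by universally adjoining a unit.

**The Frobenius variant.** Suppose that $P$ has a commutative associative product $\mu$ and a cocommutative coassociative coproduct $\Delta$ satisfying the Frobenius relation. Lift both to $P_\infty$. Adjoin $u,e$ as before. Also adjoin $\eta,e'$ of type $(0,1)$ and degrees $0,1$, with
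$$\partial e'=(\eta\otimes\eta)\Delta-\eta .$$

Put $\kappa=(\eta\otimes\mathrm{id})\Delta$, and now let $\tau=\kappa\ell$. In $H_0$ of this extension, $\ell$ and $\kappa$ are idempotent by associativity and coassociativity. They commute by the Frobenius relation. So we can choose $\sigma$ in the extension with $\partial\sigma=\tau^2-\tau$.

Finally adjoin $h,c$ with $\partial h=\tau-\mathrm{id}$ and $\partial c=\tau h-\sigma$. In this variant, $P_\infty^+$ is the resulting extension by six generators, and $P^+$ is $P$ with a unit and a counit universally adjoined.

**Proposition 3.1.** *In either variant, and for any choices, $H_0(P_\infty^+)=P^+$. The map $P_\infty^+\to P^+$ is a resolution if and only if $P\to P^+$ is an $M$-equivalence for every $P^+$-module $M$.*

*Proof.* In the first variant, $H_0(P_\infty^+)$ is the quotient of $P\langle u\rangle$ by $uu=u$ and $r\ell=\mathrm{id}$. The first relation makes $\ell$ idempotent. Then $\ell=r\ell^2=r\ell=\mathrm{id}$, and hence $r=\mathrm{id}$. Conversely, the unit laws imply both relations. In the Frobenius variant, use $\kappa$ in place of $r$, together with commutativity and cocommutativity.

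Next we show that $P_\infty\to P_\infty^+$ is always an $M$-equivalence, by adjoining the generators in pairs.

For the pair $(u,e)$, the relative complex consists of two copies of $M(1,0)$ in internal degree zero. Its differential is the identity, because
$$\varphi(\partial e)=\mu(\varphi(u),u)+\mu(u,\varphi(u))-\varphi(u)=\varphi(u).$$
The pair $(\eta,e')$ is dual.

For the pair $(h,c)$, a relative derivation kills $\sigma$, and $\tau$ maps to $\mathrm{id}$ in $P^+$. Hence $\varphi(\partial c)=\varphi(h)$, and the differential is again the identity.

All these relative complexes are acyclic. So $P_\infty^+\to P^+$ is an $M$-equivalence exactly when $P\to P^+$ is. Now apply Lemma 2.1. ∎

To prove Theorem A, it remains to show that $P^+=U$ and that $P\to U$ is an $M$-equivalence for all $M$.

## 4. Excision

The idea is to adjoin a free element $z$ to both $P$ and $U$. Multiplication by $z$ kills the quotient $U\langle z\rangle/P\langle z\rangle$, but acts as the identity on $M$. A homotopy along a path in each graph compares these two actions.

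**Lemma 4.1.** *Regard $P\langle z\rangle$ and $U\langle z\rangle$ as properads over $U$ by $z\mapsto u$. Then $P\to U$ is an $M$-equivalence if and only if $P\langle z\rangle\to U\langle z\rangle$ is. In case (c), the same holds after also adjoining $w$ of type $(0,1)$, with $w\mapsto\eta$.*

*Proof.* Removing univalent vertices from a graph leaves a connected graph or a bare edge. So, for any dg properad $S$ and cycles $z,w$ adjoined freely,
$$
\begin{aligned}
S\langle z\rangle(m,n)&=\bigoplus_i S(m,n+i)_{\mathbb S_i},\\
S\langle z,w\rangle(m,n)&=\bigoplus_{i,j}S(m+j,n+i)_{\mathbb S_j\times\mathbb S_i}.
\end{aligned}\tag{3}
$$
In characteristic zero these functors preserve injections and quasi-isomorphisms.

Choose resolutions $S\subset S\langle X\rangle$ of $P\subset U$. Adjoining $z$, or $z$ and $w$, gives resolutions of the enlarged properads. It does not change the relative complex $\operatorname{Hom}_{\mathbb S}(X,M)$. ∎

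Now let $Q\subset Q'$ be properads over $U$ with zero differential, and let $M$ be a $U$-module. Let $A\subset Q(1,1)$ be a commutative unital subalgebra in internal degree zero. Put
$$N=Q/A,\qquad T=Q'/Q .$$
The algebra $A$ acts at each leg of $N$, $T$ and $M$. Actions at different legs commute.

A *core* is a graph $G$ whose vertices are coloured $N$ or $T$, with at least one coloured $T$. Let $X_G$ be the tensor product, over its vertices, of the corresponding components of $N$ and $T$. Let $M_G$ be the component of $M$ determined by the legs of $G$, and put
$$Y_G=\operatorname{Hom}(X_G,M_G).$$

Each edge has two ends, and each end $x$ gives an action $t\mapsto t_x$ of $A$ on $Y_G$. An end at a vertex acts through $X_G$. The free end of a leg acts through $M_G$. All these actions commute.

Each edge therefore makes $Y_G$ an $A$-bimodule. Let $K_G$ be the total complex obtained by taking normalized Hochschild cochains of $A$ once for each edge, with coefficients in $Y_G$. Each $t_x$ is a chain endomorphism of $K_G$.

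**Lemma 4.2.**

1. *If every $K_G$ is acyclic, then $Q\to Q'$ is an $M$-equivalence.*
2. *If $x,y$ are the two ends of one edge and $t\in A$, then $t_x$ and $t_y$ are chain homotopic on $K_G$.*

*Proof.* (1) Choose $\overline{Q'}$, and put $\overline Q=Q\cap\overline{Q'}$ and $\overline A=A\cap\overline{Q'}$. Choose splittings of $\mathbb S$-bimodules
$$\overline Q=\overline A\oplus N,\qquad\overline{Q'}=\overline Q\oplus T .$$
The relative complex $C$ of $\Omega BQ\subset\Omega BQ'$ consists of the cochains that vanish on graphs without a $T$-label.

Give $\overline A,N,T$ the weights $0,1,2$, and give a graph the sum of the weights of its labels. Since $A$ and $Q$ are closed under composition, a composite of two labels has components of weight at most the larger of their weights. So no graph on the right of (2) has greater weight than $\Gamma$. The cochains vanishing in weights less than $p$ therefore form a subcomplex $F^pC$.

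This filtration is complete, because $C$ is the product of its weight components. It thus suffices to prove that $\operatorname{gr}C$ is acyclic: a primitive of any cocycle can then be built one weight at a time.

The terms of (2) that preserve weight are exactly the following:

- merge two adjacent $\overline A$-vertices;
- merge an $\overline A$-vertex with an $N$- or $T$-vertex, using the action on $Q/A$ or $Q'/Q$;
- remove an $\overline A$-vertex at the free end of a leg and let it act on $M$.

Merging an $\overline A$-vertex with a neighbour never creates a directed cycle, since that vertex has only one input and one output.

Smoothing away the $\overline A$-vertices of a graph gives a core $G$, which these three operations preserve. A graph with core $G$ consists of labels on the vertices of $G$ and a string of elements of $\overline A$ on each edge. On each string, the three operations form the normalized Hochschild differential. Hence, up to shifts and sign characters,
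$$\operatorname{gr}C=\prod_G (K_G)^{\operatorname{Aut}G},$$
where automorphisms may permute legs. Taking invariants of a finite group is exact, so $\operatorname{gr}C$ is acyclic.

(2) On the string belonging to the given edge, put
$$(s_t\varphi)(a_1,\dots,a_k)=\sum_{i=0}^k(-1)^i\varphi(a_1,\dots,a_i,t,a_{i+1},\dots,a_k).$$
Since $A$ is commutative, the Hochschild differential $\delta$ of this edge satisfies $(\delta s_t+s_t\delta)\varphi=t\varphi-\varphi t$. With the signs of the total complex, $s_t$ anticommutes with the differentials of the other edges. ∎

**Lemma 4.3.** *Suppose that $t\in A$ satisfies the following conditions:*

- *it maps to $\mathrm{id}\in U$;*
- *it acts by zero at every leg of $T$;*
- *for any two legs $a,b$, the operator $t_a-t_b$ is locally nilpotent on $Q'$.*

*Then $K_G$ is acyclic for every core $G$ with at least one leg.*

*Proof.* Choose a simple path from a $T$-vertex $v_0$, through vertices $v_1,\dots,v_k$, to the free end of a leg. The path need not follow the directions of the edges. Let its successive edges have ends $(x_0,y_0),\dots,(x_k,y_k)$. Thus $x_i$ lies at $v_i$, the end $y_{i-1}$ lies at $v_i$ for $i\geq1$, and $y_k$ is free.

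We have $t_{x_0}=0$ and $t_{y_k}=1$. Hence
$$\sum_{i=0}^k(t_{y_i}-t_{x_i})=1-\nu,\qquad \nu=\sum_{i=1}^k(t_{x_i}-t_{y_{i-1}}).$$
The left side is null-homotopic by Lemma 4.2(2).

The operator $\nu$ is precomposition with a sum of commuting locally nilpotent operators on $X_G$. That sum is locally nilpotent, so $1-\nu$ is invertible. A complex with a null-homotopic automorphism is acyclic. ∎

## 5. Proof of Theorem A

### Case (a): the associative operad

By definition $\mathrm{As}^+=u\mathrm{As}$. Take $Q=\mathrm{As}\langle z\rangle$ and $Q'=u\mathrm{As}\langle z\rangle$. A basis of $Q'(1,n)$ consists of the words in $z,x_1,\dots,x_n$ in which each $x_i$ occurs exactly once. The nonempty words span $Q$.

Take $A=\Bbbk[t,t']$, where $t=\mu(z,-)$ and $t'=\mu(-,z)$. The quotient $T$ is spanned by the empty word, and both $t$ and $t'$ kill it. Both act as the identity on $M$.

A core with $X_G\neq0$ is a rooted tree. Decompose each vertex label according to the order in which its variables occur. All actions of $A$ preserve this decomposition. So $K_G$, with its homotopies, splits into summands indexed by planar structures on $G$.

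Fix one planar structure. At a vertex with output $0$ and ordered inputs $1,\dots,n$, where $n\ge1$, we have
$$t_0=t_1,\qquad t'_i=t_{i+1}\quad(1\le i<n),\qquad t'_n=t'_0 .$$
At a vertex without inputs we have $t_0=t'_0$.

Attach $t$ to the left side of each edge and $t'$ to the right side. The identities above say that the two operators meeting at any corner of a vertex are equal. Lemma 4.2(2) says that the operators at the two ends of a side of an edge are homotopic.

Start at a $T$-vertex and walk along the boundary of the planar tree until first reaching the free end of a leg. This must happen, because the tree has a root. The initial operator is $0$ and the final one is the identity. They are homotopic, so the summand is acyclic.

Lemmas 4.2 and 4.1 and Proposition 3.1 now give case (a).

### Case (b): polydifferential properads

**Step 1: the map $P^+\to U$ is an isomorphism.** Write $\mathbf 1$ for the unit of $P^+$, and $j:P\to P^+$ for the natural map.

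Let $p\in P(m,n)$, and choose an input $a$ and an output $b$ of $p$. Expanding $(t_b-t_a)^sp=0$ gives
$$t_b^sp=t_aq\qquad\text{for some }q\in P\langle z\rangle .$$
This identity holds in $P\langle z\rangle$, which embeds in $U\langle z\rangle$ by (3). Inserting the respective units at $a$ gives
$$
\begin{aligned}
t_b^s(p\circ_a u)&=q\circ_a z&&\text{in }U\langle z\rangle,\\
t_b^s(j(p)\circ_a\mathbf 1)&=j(q\circ_a z)&&\text{in }P^+\langle z\rangle .
\end{aligned}\tag{4}
$$

If $n\ge2$, the first identity lies in $P\langle z\rangle$. Apply $j$, compare with the second identity, and set $z=\mathbf 1$. This gives
$$j(p)\circ_a\mathbf 1=j(p\circ_a u).\tag{5}$$
If $n=1$ and $p\circ u=0$, the first identity gives $q\circ z=0$. Setting $z=\mathbf 1$ in the second then gives $j(p)\circ\mathbf 1=0$.

The properad $P^+$ is spanned by elements of $j(P)$ with some inputs filled by $\mathbf 1$. By (5), for $n\geq1$ we have $P^+(m,n)=jP(m,n)$, which maps isomorphically to $U(m,n)$.

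Also by (5), every element of $P^+(m,0)$ has the form $j(p)\circ\mathbf 1$ with $p\in P(m,1)$. The case $n=1$ shows that $P^+(m,0)\to U(m,0)$ is injective. It is surjective as well: given $x\in U(m,0)$, attach $\mu$ to one output of $x$ to obtain $p\in P(m,1)$ with $p\circ u=x$.

**Step 2: excision.** Take $Q=P\langle z\rangle$ and $Q'=U\langle z\rangle$, and let $A$ be generated by $t=\mu(z,-)$.

By (3), the quotient $T$ is concentrated in $z$-degree zero. Since $t$ raises the $z$-degree, it kills $T$. It maps to $\mathrm{id}$ in $U$. The polydifferential condition makes each $t_a-t_b$ locally nilpotent on $Q'$.

Every operation has an output, and graphs have no directed cycles. So every core with $X_G\ne0$ has an output leg, and Lemma 4.3 applies to all of them. Lemmas 4.2 and 4.1 and Proposition 3.1 give case (b).

### Case (c): the Frobenius properad

By definition $\mathrm{Frob}^+=uc\mathrm{Frob}=U$. We use the classical normal form ([Ko, Chapter 1]; see also [CMW, §2]). It says that $U(m,n)$ has one basis element $(m,n;g)$ for each $g\ge0$, the connected surface of genus $g$. Composition is gluing of surfaces, and $\mathrm{Frob}$ is the part with $m,n\ge1$.

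For a $U$-module $M$, the component $M(0,0)$ is a submodule. By the long exact sequence in the coefficients and the five lemma, it suffices to treat two cases.

**Modules with $M(0,0)=0$.** Take $Q=\mathrm{Frob}\langle z,w\rangle$ and $Q'=U\langle z,w\rangle$. By (3), the space $Q'(m,n)$ has a basis indexed by $(g,i,j)$, where $i$ and $j$ count the copies of $z$ and $w$. The subspace $Q(m,n)$ is spanned by the elements with $n+i\ge1$ and $m+j\ge1$.

Let $A$ be generated by
$$t=\mu(z,-)\circ(w\otimes\mathrm{id})\Delta .$$
At every leg, $t$ acts by $(g,i,j)\mapsto(g,i+1,j+1)$. So $t_a=t_b$ for all legs $a,b$, and $t$ kills $T$. It also maps to $\mathrm{id}$ in $U$.

Lemma 4.3 handles the cores with a leg. For a core without legs, $M_G=0$ and so $K_G=0$. By Lemmas 4.2 and 4.1, the map $\mathrm{Frob}\to U$ is an $M$-equivalence.

**Modules concentrated in type $(0,0)$.** The resolution $\Omega B\,\mathrm{Frob}$ has no generators of this type, so $H^*(\mathrm{Frob};M)=0$. We show that $H^*(U;M)=0$ as well. This vanishing is close in spirit to Steinebrunner's rational computation for the surface category [St]; the proof below is direct.

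Let $\overline U$ be spanned by all surfaces other than the cylinder $(1,1;0)$. The second sum in (2) vanishes, since $\Gamma\smallsetminus v$ has legs. So the cochain complex is $\operatorname{Hom}(D,M)$, where $D$ is spanned by graphs without legs. Their vertices are labelled by surfaces other than the cylinder, and each vertex is odd. The differential merges two adjacent vertices, and gives zero if the result is a cylinder. It suffices to prove that $D$ is acyclic.

Call a vertex a *hair* if its label is the unit $(1,0;0)$. Two hairs are never adjacent. Filter $D$ by the number of vertices that are not hairs.

Merging two such vertices lowers this number. Merging a hair with its neighbour gives either zero or a vertex that is not a hair, because the neighbour is not a cylinder. Hence the differential of $\operatorname{gr}D$ only deletes hairs.

This differential preserves the labelled graph $G$ obtained by deleting all hairs together with their edges. Therefore
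$$\operatorname{gr}D=\bigoplus_G\Big(\bigotimes_{v\in G}D_v\Big)_{\operatorname{Aut}G},$$
where $D_v$ is the complex of allowed ways of attaching hairs at $v$.

Each $G$ is nonempty, has no legs and has no directed cycles. So it has a vertex $v$ without outputs. With any number of hairs attached, this vertex is neither a cylinder nor a hair. Two or more hairs at $v$ give zero, because exchanging two of them is an odd automorphism. Thus $D_v$ has two basis elements, with one hair and with none, and the differential sends the first to plus or minus the second.

So $D_v$ is acyclic, and hence so is $\operatorname{gr}D$. The filtration is bounded below and exhaustive, so $D$ is acyclic.

Proposition 3.1 now gives case (c). This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

(1) Let $P_\infty\langle X\rangle\to U$ be a resolution by dg operads extending $P_\infty\to P\subset U$. Write $X(n)$ for the part of arity $n$. We may assume that $X$ is finite-dimensional.

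First, $X(0)\ne0$. Indeed, $U$ is generated by $P$ and the image of $X$, and $P$ has no nullary operations.

Second, $X$ is not concentrated in arity zero. Suppose it were. Since $P$ vanishes in arity zero, sending $X$ to zero would define a dg map $P_\infty\langle X\rangle\to P$. On $H_0$ this gives an operad map $U\to P$. It kills $u$, and hence kills $\mathrm{id}=\mu(u,-)$, which is absurd.

Now $\Bbbk=U(1,0)$ is a $U$-algebra, and so is the product $L=\Bbbk^b$ for every $b\geq1$. Let $M$ be the endomorphism operad $\operatorname{End}_L$, regarded as a $U$-module. By Section 5, the relative complex $\operatorname{Hom}_{\mathbb S}(X,M)$ is acyclic. The same holds for every internal shift of $M$.

A permutation $\pi$ with $\operatorname{cyc}(\pi)$ cycles has trace $b^{\operatorname{cyc}(\pi)+1}$ on $\operatorname{Hom}(L^{\otimes n},L)$. Summing Euler characteristics over all internal shifts gives
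$$\sum_{n,d}\frac{(-1)^d}{n!}\sum_{\pi\in\mathbb S_n}\operatorname{tr}\big(\pi^{-1}\mid X_d(n)\big)\,b^{\operatorname{cyc}(\pi)+1}=0 .$$
This holds for all $b\ge1$, so it is an identity of polynomials in $b$.

Let $n\ge1$ be the largest arity of $X$. The coefficients of $b$ and of $b^{n+1}$ give
$$\sum_d(-1)^d\dim X_d(0)=0,\qquad\sum_d(-1)^d\dim X_d(n)=0 .$$
Both $X(0)$ and $X(n)$ are nonzero. So each contains a generator of even degree and one of odd degree, which makes at least four.

(2) Let $L=\Bbbk[x]/(x^2)$. By Section 5, and computing with $A_\infty$, we have for $d\ge1$
$$H^d(u\mathrm{As};\operatorname{End}_L)=H^d(\mathrm{As};\operatorname{End}_L)=HH^{d+2}(L,L).$$
This Hochschild cohomology is computed by the periodic complex $L\xrightarrow{0}L\xrightarrow{2x}L\xrightarrow{0}\cdots$, so it is nonzero in every degree. Hence every resolution of $u\mathrm{As}$ has a generator of degree $d$. ∎

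## 7. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** The inclusions $V_0\subset V$ and $R_0\subset R$ give an inclusion $U^{¡}\subset W^{¡}$ of curved coproperads. Hence $\Omega W^{¡}$ is a semifree extension of $\Omega U^{¡}$ by $X\cong s^{-1}(W^{¡}/U^{¡})$. Both are resolutions by [HM, Theorem 4.3.1], with the syzygy degree as chain degree.

By Theorem A, the map $P_\infty^+\to U$ is a surjective quasi-isomorphism. So $\Omega U^{¡}\to U$ lifts to a quasi-isomorphism $\Omega U^{¡}\to P_\infty^+$.

In any model category, the pushout of a weak equivalence between cofibrant objects along a cofibration is a weak equivalence [Hi, Proposition 13.1.2]. Therefore
$$\Omega W^{¡}\longrightarrow P_\infty^+\amalg_{\Omega U^{¡}}\Omega W^{¡}=P_\infty^+\langle X\rangle$$
is a quasi-isomorphism. The target is semifree, and its homology is $W$, concentrated in degree zero. Its projection to $H_0$ is the required resolution. ∎

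**Proof of Corollary D.** Put $S=P_\infty^+$. A cofibration $P_\infty\to S$ between cofibrant objects is a homotopy epimorphism exactly when $S\to S\amalg_{P_\infty}S$ is a weak equivalence [Mu1, §2].

This pushout is the construction of Section 3 applied to the resolution $S$ of $U$. Units and counits are unique, so $U^+=U$. By Proposition 3.1, the pushout is again a resolution of $U$. So $P\to U$ is a homotopy epimorphism.

It remains to decide which maps $P_\infty\to E$ extend to $S$. Having a unit in $H(E)$, and a counit in case (c), is necessary because $H_0(S)=U$.

Conversely, represent them by cycles $u$ and $\eta$. The required boundaries of $e$ and $e'$ vanish in homology, so we can choose $e$ and $e'$. We can also choose $h_0$ with $\partial h_0=\tau-\mathrm{id}$. Then $\zeta=\tau h_0-\sigma$ is a cycle. Put
$$h=h_0-\zeta,\qquad c=-h_0\zeta .$$
These satisfy $\partial h=\tau-\mathrm{id}$ and $\partial c=\zeta-\tau\zeta=\tau h-\sigma$, so they define the extension. ∎

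## References

- [BD] J. Bellier-Millès, G. C. Drummond-Cole, *Homotopy theory of curved operads and curved algebras*, arXiv:2007.03004.
- [CMW] R. Campos, S. Merkulov, T. Willwacher, *The Frobenius properad is Koszul*, Duke Math. J. 165 (2016); arXiv:1402.4048.
- [Hi] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [HM] J. Hirsh, J. Millès, *Curved Koszul duality theory*, Math. Ann. 354 (2012); arXiv:1008.5368.
- [Id] N. Idrissi, *Curved Koszul duality of algebras over unital versions of binary operads*, arXiv:1805.01853.
- [JK] A. Joyal, J. Kock, *Coherence for weak units*, Doc. Math. 18 (2013).
- [Ko] J. Kock, *Frobenius Algebras and 2D Topological Quantum Field Theories*, Cambridge University Press, 2004.
- [Kr] N. Kraus, *Internal ∞-categorical models of dependent type theory*, arXiv:2009.01883.
- [LG] B. Le Grignou, *Algebraic operads up to homotopy*, arXiv:1707.03465.
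- [Lu] J. Lurie, *Higher Algebra*, 2017.
- [Ly] V. Lyubashenko, *Homotopy unital $A_\infty$-algebras*, arXiv:1205.6058.
- [MT] F. Muro, A. Tonks, *Unital associahedra*, arXiv:1110.1959.
- [Mu1] F. Muro, *Homotopy units in A-infinity algebras*, arXiv:1111.2723.
- [Mu2] F. Muro, *Moduli spaces of algebras over non-symmetric operads*, arXiv:1112.5146.
- [MV] S. Merkulov, B. Vallette, *Deformation theory of representations of prop(erad)s II*, J. Reine Angew. Math. 636 (2009).
- [Q] D. Quillen, *Homotopical Algebra*, Lecture Notes in Math. 43, Springer, 1967.
- [Ro] A. Roig, *Up to homotopy algebras with strict units*, arXiv:1811.10460.
- [St] J. Steinebrunner, *The surface category and tropical curves*, preprint, 2021.
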